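# Shattering and Algebraic Cooling of Fragmenting Granular Gases without a Scaling Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Boltzmann equation of Pagonabarraga and Trizac for freely cooling inelastic hard spheres, with restitution coefficient $\alpha$, that break with probability $p$ at each collision. We prove that both of its predicted kinetic regimes occur, without assuming a scaling form or a closure. The number of grains diverges in finite time under an explicit condition, which holds whenever $p\ge4(1-\alpha^2)$. If $p\le c(1-\alpha^2)^{3/2}$ (with exponent $5/3$ in two dimensions), solutions are global and obey a generalized Haff's law. When the singularity occurs, the whole mass turns into dust at once. The elastic limit differs from the scaling prediction: the singularity time is at most of order $\exp[-c/(1-\alpha^2)]$.

## 1 Introduction

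In a gas of brittle grains, collisions have two competing effects. They dissipate energy, which slows the dynamics, and they create new surface, which speeds it up. The outcome decides whether the gas cools indefinitely or is ground to dust in a finite time.

Rate equations for collision-induced fragmentation are well understood, including their shattering transitions [2–4] and their existence theory [5]. They prescribe the collision rate as a function of size, however, and so cannot describe this competition. Pagonabarraga and Trizac [1] kept the velocities in a Boltzmann equation. Assuming a scaling solution, they found a finite-time singularity when

$$p>\tfrac12\,b_c\,(1-\alpha^2).\tag{1}$$

Here $b_c$ is a collisional average of the unknown scaling function, which they obtained from simulations. Other breakup probabilities and driven gases were later studied by kinetic modelling and simulation [6].

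Rigorous work has dealt with neighbouring problems. Haff's law is proved for one species [7, 8] and has been studied for mixtures of finitely many species [9]. Kinetic equations with a continuous mass variable have been treated for coagulation with spontaneous breakup [10], and for collisions that exchange mass but conserve the number of particles [11]. To our knowledge, neither regime has been established for the equation of [1].

We establish both, under conditions on $p$, $\alpha$ and the dimension alone. The difficulty is that mass ratios are unbounded, so the energy does not control the speed of the small grains. These grains are accelerated by the large ones through Fermi's mechanism [12], which inelasticity limits [13]. We use moment inequalities in the tradition of Povzner [14], with weights designed to follow this fast dust.

## 2 Model

We work in dimension $D\ge2$, with $0<\alpha\le1$ and $0<p\le1$, and write

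$$\epsilon=1-\alpha^2,\qquad \beta=(D-1)/D.$$

A grain of mass $m$ has radius $m^{1/D}$. When a grain $(m,v)$ meets a grain $(m_*,v_*)$ along the unit vector $e$, its velocity becomes

$$v'=v-\theta\,(u\cdot e)\,e,\qquad u=v-v_*,\qquad \theta=\frac{(1+\alpha)m_*}{m+m_*}.$$

With probability $p$ it then splits into two pieces, which keep the velocity $v'$ and share the mass uniformly. This is the convention of the kinetic equation in [1]. Breaking one randomly chosen partner with probability $p$ amounts to replacing $p$ by $p/2$.

In weak form, the equation for the distribution $f$ is

$$\frac{d}{dt}\int\phi f=\iiint\Sigma\,|u\cdot e|\,\big[\mathcal B\phi(m,v')-\phi(m,v)\big]\,de\,f f_*,\tag{2}$$

where

$$\Sigma=(m^{1/D}+m_*^{1/D})^{D-1},\qquad \mathcal B\phi=(1-p)\phi+2p\int_0^1\phi(zm,v)\,dz.$$

The uniform measure $de$ is normalized by $\int|u\cdot e|\,de=|u|$. We shall use

$$\max(m,m_*)^\beta\le\Sigma\le2^{D-1}\max(m,m_*)^\beta,\tag{3}$$

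$$\int|u\cdot e|\,(u\cdot e)\,e\,de=\chi|u|u,\qquad \chi=\frac2{D+1}.$$

The moments of interest are

$$n=\int f,\qquad E=\int m|v|^2f,\qquad M_j=\int m^jf,\qquad S=M_\beta,\qquad W_k=\int|v|^kf.$$

The initial distribution $f_0$ is a finite positive measure, even in $v$, with bounded masses, $E>0$, and all $W_k$ finite. The monodisperse Maxwellian of [1] is an example. We choose units in which $m\le1$ and $M_1=1$.

A *solution* on $[0,t_*)$ is a family of positive measures on $(0,1]\times\mathbb R^D$, even in $v$, with every $W_k$ locally bounded in time. It must satisfy the time-integrated form of (2) for all Borel $\phi$ of polynomial growth. It is *maximal* if it cannot be continued. Mass is conserved, so $n\ge1$ and $S\ge1$.

The Appendix shows that maximal solutions exist for $\alpha<1$, and that $t_*<\infty$ forces $n\to\infty$. Our results hold for every maximal solution, so uniqueness is not needed. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

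## 3 Kinetics

A grain collides at the rate $\lambda(m,v)=\int\Sigma|u|f_*$. The mean collision frequency is $\omega=n^{-1}\int\lambda f$, and $\dot n=p\omega n$. Since $f$ is even and $|v-v_*|+|v+v_*|\ge2\max(|v|,|v_*|)$, we have

$$\lambda\ge S|v|,\qquad W_1\le\Lambda(v):=\int|u|f_*\le n|v|+W_1,\qquad n\omega\ge SW_1.\tag{4}$$

### 3.1 Kinetic scenarios

For a unit vector $a$ and $|\rho|\le1$, define

$$G_k(\rho)=\int|a\cdot e|\,\big[1-(1-\rho^2)(a\cdot e)^2\big]^{k/2}de.$$

This is the mean factor by which $|v|^k$ is reduced in a rebound from a fixed sphere with restitution coefficient $\rho$.

**Theorem.** *For $\alpha<1$, every maximal solution satisfies $n(t)\to\infty$ as $t\uparrow t_*$ and has the following properties.*

*(i) Size distribution. For each $j>1$ there is a constant $A_j$, depending only on $j$ and $D$, such that*

$$n\,M_j^{1/(j-1)}\le\max(A_j,\ n_0^2/n).\tag{5}$$

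*(ii) Finite-time singularity. We have $t_*<\infty$ whenever*

$$(1+p)\,G_{2D}(\alpha)>1.\tag{6}$$

*(iii) Generalized Haff's law. Let $\zeta=3/2$ for $D\ge3$ and $\zeta=5/3$ for $D=2$. There is $p_D>0$, depending only on $D$, such that $p\le p_D\,\epsilon^\zeta$ implies $t_*=\infty$. In that case, for $t\ge1$ and some exponents $a_1,a_2,a_3>0$,*

$$\omega\le C/t,\qquad ct^{a_1}\le n\le Ct^{a_2},\qquad ct^{-a_3}\le E\le Ct^{-2}n^{-2/D}.$$

*(iv) Elastic limit. For fixed $p$ and $f_0$, and small $\epsilon$, we have $t_*\le Ce^{-c/\epsilon}$. For $\alpha=1$ there is no solution on any time interval.*

Condition (6) is elementary:

$$D=2:\quad(1+p)\Big(1-\tfrac43\epsilon+\tfrac8{15}\epsilon^2\Big)>1,$$

$$D=3:\quad(1+p)(1+\alpha^2)(1+\alpha^4)>4.$$

For $D=2$ and $p=1/2$ it covers all $\alpha\ge0.85$. In general, Jensen's inequality gives

$$G_k(\alpha)\ge1-\frac{k\epsilon}{D+1}\qquad(k\ge2),\tag{7}$$

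so (6) holds whenever $p\ge4\epsilon$.

### 3.2 Size distribution

Large grains are easy targets, and this keeps the size distribution narrow whatever the velocities are. Put

$$\mu=M_j^{1/(j-1)},\qquad X=n\mu,\qquad I=\int m^{j+\beta}\Lambda f.$$

We have $\mathcal Bm^j=[1-p(j-1)/(j+1)]m^j$ and $\lambda\ge m^\beta\Lambda$. Hence

$$-\frac{\dot\mu}{\mu}\ge\frac p{j+1}\,\frac I{M_j}.$$

By (4) and Jensen's inequality for the probability measure $mf$,

$$I\ge W_1M_{j+\beta}\ge W_1M_j\mu^\beta.$$

On the other hand, (3) gives $n\omega\le2^D\int m^\beta\Lambda f$. For any $L>0$ we have $m^\beta\le L^\beta+m^{j+\beta}L^{-j}$, and $\int\Lambda f\le2nW_1$. Therefore

$$\frac{\dot n}n\le2^Dp\,\frac I{M_j}\left[2\Big(\frac L\mu\Big)^\beta+\frac{M_j}{nL^j}\right].$$

For $L=\mu X^{-1/(j+\beta)}$ the bracket equals $3X^{-\beta/(j+\beta)}$. Set

$$A_j=[6\cdot2^D(j+1)]^{1+j/\beta}.$$

Whenever $X\ge A_j$, it follows that $-\dot\mu/\mu\ge2\dot n/n$, so both $X$ and $nX$ are nonincreasing. If $X(t)>A_j$, then $X>A_j$ on all of $[0,t]$, and $nX\le n_0X(0)\le n_0^2$. This proves (5). The argument also applies when $\alpha=1$.

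With $A=\max(A_2,n_0)$, Jensen's inequality now gives a lower bound on the surface:

$$S\ge M_2^{-1/D}\ge(n/A)^{1/D}.\tag{8}$$

The bound (5) also fixes the nature of the singularity. Grains heavier than any given $m_0$ carry a mass at most $M_2/m_0\le A/(nm_0)$, which vanishes at $t_*$. Shattering is thus complete, like the explosive shattering found for rate equations [3, 4].

### 3.3 Finite-time singularity

We need two facts about a single collision. The first holds for any mass ratio. The second says that a light grain can only benefit from the motion of its partner.

**Lemma.** *(a) For $k>0$ there is $c_k\in(0,1]$ such that*

$$\int|u\cdot e||v'|^kde\ge c_k|u||v|^k.$$

*Moreover $c_k\to1$ as $k\to0$, and $c_k\ge c/k$ for $k\ge2$.*

*(b) Let $k\ge2$ and $\theta=1+\rho$ with $0\le\rho\le1$. After averaging over $v_*\to\pm v_*$,*

$$\int|u\cdot e|\big[(1+p)|v'|^k-|v|^k\big]de\ge\big[(1+p)G_k(\rho)-1\big]|v|^{k+1}.$$

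*Proof.* (a) The component of $v$ orthogonal to $e$ is unchanged. We may therefore take

$$c_k=\min_{|a|=|b|=1}\int|a\cdot e|\,[1-(b\cdot e)^2]^{k/2}de.$$

The limit $k\to0$ follows by dominated convergence. For $k\ge2$, restrict the integral to the band $|b\cdot e|\le(2k)^{-1/2}$. This band has measure at least $ck^{-1/2}$, and the second factor is at least $3/4$ on it. The integral of $|a\cdot e|$ over any set of measure $s$ is at least $cs^2$, which gives $c_k\ge c/k$.

(b) Fix $e$, and let $a=|v\cdot e|$ and $w=|v_*\cdot e|$. The two signs carry the weights $|a-w|/2$ and $(a+w)/2$, whose sum is $\max(a,w)$. The corresponding values of $(v'\cdot e)^2$ are $(\rho a-\theta w)^2$ and $(\rho a+\theta w)^2$. The larger value has the larger weight, so the weighted mean is at least $\rho^2a^2+w^2$. By convexity, the weighted mean of $|v'|^k$ is at least

$$\big[|v|^2-(1-\rho^2)a^2+w^2\big]^{k/2}.$$

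If $w\le a$, the averaged integrand is therefore at least

$$a\Big\{(1+p)\big[|v|^2-(1-\rho^2)a^2\big]^{k/2}-|v|^k\Big\}.$$

If $w>a$, it is at least $wp|v|^k$, which is no smaller than this expression. Integrating over $e$ gives the claim. ∎

**Proposition.** *Let $\alpha\le1$ and $k\ge2D$, and suppose that $h:=(1+p)G_k(\alpha)-1>0$. Then, for all $t<t_*$,*

$$t_*\le t+Ck\,W_k(t)^{-1/k}.\tag{9}$$

*The constant $C$ depends only on $D$, $p$, $n_0$ and lower bounds for $h$ and $\alpha$.*

Taking $k=2D$ proves part (ii) of the Theorem.

*Proof.* For a small $\delta$ to be chosen, we follow the dust through

$$Z=\int\phi f,\qquad \phi=\psi|v|^k,\qquad \psi=\frac1{m+\delta/n(t)}.$$

In terms of $y=mn/\delta$,

$$\partial_t\phi=\frac{p\,\omega}{1+y}\,\phi,\qquad \frac{\mathcal B\psi}{\psi}=1-p+2p\,\frac{1+y}{y}\ln(1+y).$$

The last ratio is at least $1+p$, and also at least $2p\ln(1+y)$.

Write $\dot Z=\int Jf$, where $J$ is $\partial_t\phi$ plus the integral over $e$ and $f_*$ in (2). Define $y_0$ by $\ln(1+y_0)=1/(pc_k)$. We distinguish two kinds of grains.

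*Grains with $y\ge y_0$.* Here $\mathcal B\psi\ge2\psi/c_k$, so the production of fine fragments outweighs any loss of speed. Part (a) of the Lemma gives

$$J\ge\lambda\phi\ge S|v|\phi.$$

*Grains with $y<y_0$.* Put

$$\eta=\frac{\alpha h}{8k},\qquad m_1=\frac{\delta y_0}{\eta n},\qquad \xi=\Big(\frac{\delta y_0}\eta\Big)^\beta A^{1/D}.$$

By (8) and (4),

$$m_1^\beta n\le\xi S,\qquad m_1^\beta W_1\le\xi\omega.$$

A partner with $m_*\ge m_1$ has $m\le\eta m_*$, so $\rho=\theta-1$ lies in $[\alpha-2\eta,\alpha]\subset[0,1]$. Since $G_k$ has Lipschitz constant at most $k$, we get $(1+p)G_k(\rho)-1\ge h/2$. By part (b), these partners contribute at least

$$\tfrac h2\,(S-m_1^\beta n)\,|v|\phi.$$

For partners with $m_*<m_1$ we keep only the loss term, which is at most $2^{D-1}m_1^\beta(n|v|+W_1)\phi$. Altogether,

$$\frac J\phi\ge\Big[\frac h2(1-\xi)-2^{D-1}\xi\Big]S|v|+\Big[\frac p{1+y_0}-2^{D-1}\xi\Big]\omega.$$

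Choose $\delta$ so that $\xi=2^{-D-2}hp/(1+y_0)$. The first bracket is then at least $h/4$, and the second is positive. Since $c_k\ge c/k$, this choice satisfies $e^{-Ck}\le\delta\le1$.

For both kinds of grains, then, $J\ge\frac h4S|v|\phi$. We now use (8), Hölder's inequality and $\int\psi f\le n^2/\delta$:

$$\dot Z\ge\frac h4S\int\psi|v|^{k+1}f\ge\frac h4A^{-1/D}\delta^{1/k}\,n^{1/D-2/k}\,Z^{1+1/k}\ge cZ^{1+1/k}.$$

The positive quantity $Z^{-1/k}$ thus decreases at a rate of at least $c/k$. Since $\psi\ge1/2$, we have $Z\ge W_k/2$, and (9) follows. ∎

### 3.4 Generalized Haff's law

**Lower bounds.** These hold for all $p$ and $\alpha$. By part (a) of the Lemma we can fix $\kappa\in(0,1)$ with $(1+p/3)c_\kappa>1$. Let $V=\int m^{1/2}|v|^\kappa f$. Since $\mathcal Bm^{1/2}=(1+p/3)m^{1/2}$ and $M_{1/2}\le n^{1/2}$,

$$\dot V\ge c\int m^{1/2}|v|^{\kappa+1}f\ge c\,n^{-1/(2\kappa)}V^{1+1/\kappa}.$$

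As $n$ is nondecreasing, integration gives $t\,n(t)^{-1/(2\kappa)}\le C$. Hölder's inequality also gives $V(0)\le V\le E^{\kappa/2}n^{1/2}$. Hence

$$n\ge ct^{2\kappa},\qquad E\ge cn^{-1/\kappa}.\tag{10}$$

In particular, $n\to\infty$ also when $t_*=\infty$. By (5), there is therefore a time $t_1<t_*$ after which $nM_2\le A_2$.

**Rescaled variables.** We now take $t\ge t_1$. Up to (14), constants depend only on $D$. Let

$$x=nm,\qquad \widetilde\Sigma=n^\beta\Sigma,\qquad d\tau=n^{1/D}dt.$$

Angular brackets denote averages over $f/n$, and double brackets denote averages over pairs. Then $\langle x\rangle=1$ and $\langle x^2\rangle\le A_2$. By the Cauchy–Schwarz inequality, a fraction at least $1/(4A_2)$ of the grains has $x\ge1/2$.

Define

$$U=\langle|v|^2\rangle,\qquad Y=\langle|v|^3\rangle,\qquad \Delta=\langle\min(x,x^\beta)|v|^3\rangle.$$

Hölder's inequality and (3) give

$$E=\langle x|v|^2\rangle\le C\Delta^{2/3},\qquad \omega n^{-1/D}\le C\langle(1+x^\beta)|v|\rangle\le CU^{1/2}\le CY^{1/3}.\tag{11}$$

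**Energy.** Breakup conserves energy, so

$$\frac{dE}{d\tau}=-\frac{\chi\epsilon}2\Big\langle\!\Big\langle\widetilde\Sigma\,\frac{xx_*}{x+x_*}|u|^3\Big\rangle\!\Big\rangle\le-c\epsilon\Delta.\tag{12}$$

To get the inequality, keep only partners with $x_*\ge1/2$. For them $\widetilde\Sigma\,xx_*/(x+x_*)\ge c\min(x,x^\beta)$, and the average of $|u|^3$ over $\pm v_*$ is at least $|v|^3$.

**Speed of the dust.** The energy hardly sees the small grains, so we also follow $U$. Apply (2) to $|v|^2$ and drop the negative term that comes from differentiating $1/n$:

$$\frac{dU}{d\tau}\le\chi\big\langle\!\big\langle\widetilde\Sigma\,[-\theta(2-\theta)|u|^3-2\theta|u|\,u\cdot v_*]\big\rangle\!\big\rangle+p\Big\langle\!\Big\langle\widetilde\Sigma\int|u\cdot e||v'|^2de\Big\rangle\!\Big\rangle.$$

The three terms describe friction, heating and breakup.

For the friction, note that $\theta(2-\theta)\ge\epsilon x_*/(x+x_*)$. Keeping only $x\le1$ and $x_*\ge1/2$ bounds this term by $-c\epsilon(Y-\Delta)$.

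For the breakup, $|v'|\le|v|+2|v_*|$ gives the bound $Cp(Y+\Delta)$.

For the heating, we have $\widetilde\Sigma\theta\le Cx_*^\beta$. The average of $-|u|\,u\cdot v_*$ over $\pm v_*$ is at most $|v_*|^2(2|v|+|v_*|)$. This term is therefore at most

$$C\big[\langle x^\beta|v|^2\rangle Y^{1/3}+\langle x^\beta|v|^3\rangle\big].$$

Let $\nu=\min(\beta,2/3)$. Splitting at $x=1$ and applying Hölder's inequality, we find

$$\langle x^\beta|v|^2\rangle\le\Delta^\nu Y^{2/3-\nu}+\Delta^{2/3},\qquad \langle x^\beta|v|^3\rangle\le\Delta^\beta Y^{1-\beta}+\Delta.$$

The heating is thus bounded by a sum of terms $C\Delta^aY^{1-a}$ with $\nu\le a\le1$. By Young's inequality, each is at most an arbitrarily small multiple of $\epsilon Y$ plus $C\epsilon^{1-1/\nu}\Delta$. For $p\le c\epsilon$ we obtain

$$\frac{dU}{d\tau}\le-c\epsilon Y+C\epsilon^{1-1/\nu}\Delta.\tag{13}$$

**A Lyapunov function.** Let $K=K_0\epsilon^{-1/\nu}$, with $K_0\ge1$ large and depending only on $D$. Set

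$$\Phi=U+KE,\qquad Q=Y+K\Delta.$$

Equations (12) and (13) give $d\Phi/d\tau\le-c\epsilon Q$, while (11) gives $\Phi\le CK^{1/3}Q^{2/3}$. Since $1+1/(3\nu)=\zeta$, we arrive at

$$\frac{d\ln\Phi}{d\tau}\le-c\epsilon^\zeta Q^{1/3},\qquad \frac{d\ln n}{d\tau}\le CpQ^{1/3}.\tag{14}$$

Now take $p\le p_D\epsilon^\zeta$ with $p_D$ small, and let constants depend also on $\alpha$, $p$ and the solution. The frequency $\Omega=n^{1/D}\Phi^{1/2}$ satisfies

$$\frac{d\ln\Omega}{d\tau}\le-cQ^{1/3}\le-c\Phi^{1/2},\qquad\text{that is,}\qquad\dot\Omega\le-c\Omega^2.$$

Hence $\Omega\le C/(1+t)$. By (11), $\omega\le C\Omega$, so $n$ grows at most algebraically and $t_*=\infty$. Finally, $En^{2/D}\le\Omega^2$. Together with (10), this proves (iii).

### 3.5 Elastic limit

A heavy grain can pass more than its own speed to a lighter one, which can do the same to a still lighter one. We show that this cascade quickly makes $W_k$ large enough for (9) to end the solution.

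Let $\alpha\ge0.9$, and let $k$ be large with $k\epsilon\le p/2$. By (7), $h\ge p/2$, so the constant in (9) is independent of $k$ and $\alpha$. The same is true of all constants below. Put $T=e^{-k/20}$. We may assume $t_*>T$.

By (3), $\omega\le2^DW_1$. Hence $n\le C$ as long as $t\le T$ and $W_1\le1/T$. If $W_1$ reaches $1/T$ by time $T$, then at the first such instant $W_k^{1/k}\ge W_1/n\ge c/T$, and (9) gives $t_*\le CkT$.

It remains to treat the case $W_1\le1/T$ on $[0,T]$. Then $\lambda\le C(|v|+1/T)$, so every set $B$ contained in $\{|v|\le w\}$ satisfies

$$\frac d{dt}f(B)\ge-C(w+1/T)f(B)+\text{gain into }B.\tag{15}$$

Choose a set $B_0=\{m\ge m_0,\ w_0\le|v|\le w_1\}$ with $m_0,w_0>0$ and $f_0(B_0)>0$. By (15), $f(B_0)\ge c$ on $[0,T]$. Let $\mu_j=2m_0\,36^{-j}$. For $j\ge1$, define slow targets and fast projectiles by

$$H_j=\{\mu_j\le m\le2\mu_j,\ |v|\le3w_1\},$$

$$B_j=\{\mu_j/2\le m\le2\mu_j,\ (3/2)^jw_0\le|v|\le5^jw_1\}.$$

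Breakup in collisions within $B_0$ feeds $H_j$ at a rate of at least $c\mu_j$. Thus $f(H_j)\ge cT\mu_j$ on $[T/2,T]$.

Now let a target $(m,v)\in H_{j+1}$ meet a projectile $(m_*,v_*)\in B_j$. Then $m\le m_*/9$, so $\theta\ge1.7$. Keep only the collisions with

$$|v_*\cdot e|\ge0.9|v_*|,\qquad (v\cdot e)(v_*\cdot e)\le0.$$

By evenness, the second condition retains at least half of the targets. In these collisions $|u\cdot e|\ge0.9w_0$, and

$$\tfrac32|v_*|\le\theta|v_*\cdot e|\le|v'|\le3w_1+2|v_*|.$$

It follows that $\mathcal B\mathbf 1_{B_{j+1}}(m,v')\ge1$. On $[T/2,T]$, the gain into $B_{j+1}$ is therefore at least $cT\mu_j^2f(B_j)$.

Define $s_0=T/2$ and $s_{j+1}=s_j+T5^{-j-1}$, so that $s_j<T$. Let $b_j$ be the infimum of $f(B_j)$ on $[s_j,T]$. Integrating (15) over intervals of length $T5^{-j-1}$ gives

$$b_{j+1}\ge cT^25^{-j}\mu_j^2\,b_j,\qquad\text{hence}\qquad b_j\ge T^{2j}e^{-C_1j^2}\quad(j\ge1)$$

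for some constant $C_1$. Consequently,

$$\ln W_k(T)\ge j\Big(k\ln\tfrac32-\tfrac k{10}-C_1j\Big)+k\ln w_0.$$

Taking $j=\lfloor k/(10C_1)\rfloor$ gives $W_k(T)\ge e^{ck^2}$ for large $k$.

In both cases, (9) yields $t_*\le Ce^{-ck}$. For $\alpha<1$ we take $k=p/(2\epsilon)$, and for $\alpha=1$ we let $k\to\infty$. This proves (iv).

## 4 Discussion

The two regimes predicted in [1] are properties of the Boltzmann equation itself. Criterion (1) needs a scaling solution and a measured value of $b_c$, whereas conditions (ii) and (iii) need neither.

The elastic limit calls for a correction. The scaling theory gives $n=n_0(1-p\omega_0t/D)^{-D}$ at $\alpha=1$, with a positive singularity time. By (iv), the singularity time of the initial value problem instead tends to zero, faster than any power of $1-\alpha$. The cascade in our proof starts from extremely rare grains, so a simulation with finitely many particles need not display it.

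Several questions remain open. We have not proved convergence to a scaling solution, and our bounds do not determine the exponents in (iii). Nor do they decide whether the rescaled size distribution has the delta peak reported in [1]. They do show that such a peak would carry no mass, and that it would contain at most a fraction $1-1/(4A_2)$ of the grains.

There is also a gap between the two regimes, which for $D\ge3$ lies within $p_D\epsilon^{3/2}<p<4\epsilon$. We conjecture that the lower exponent is the true one, on the following heuristic grounds. Balancing friction against heating gives the dust a speed larger than that of the bulk by a factor $\epsilon^{-1/2}$. If the dust dominates the collisions while the bulk dominates the dissipation, then $b_c\sim\epsilon^{1/2}$, and (1) becomes $p\gtrsim\epsilon^{3/2}$. This would account for the decrease of $b_c$ observed in [1] as $\alpha\to1$.

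## Appendix: On the existence of solutions

Let $\alpha<1$ and let $k=2j$ be a large even integer. Constants may depend on $k$. We call *mixed terms* the multiples of $|v|^a|v_*|^b$ with $a+b=k+1$ and $a,b\ge1$. By log-convexity of the moments, their integrals are bounded by $CW_1W_k$.

**Energy moments.** Let $\mathcal E=m|v|^2$ and $F=\int\mathcal E^jf$. A collision does not increase $\mathcal E+\mathcal E_*$, and $\mathcal B\mathcal E^j\le(1-p/3)\mathcal E^j$. Symmetrize (2), expand $(\mathcal E+\mathcal E_*)^j$ and use $\lambda\ge|v|$. This gives

$$\dot F\le-\frac p3\int m^j|v|^{k+1}f+CW_1W_k.\tag{16}$$

**Velocity moments.** We have

$$|v'|\le\big[|v|^2-\theta(2-\theta)(v\cdot e)^2\big]^{1/2}+\theta|v_*|.$$

Expand the $k$th power. Up to mixed terms, $|u\cdot e|$ may be replaced by $|v\cdot e|$ in the terms that contain only $v$, and by $|v_*\cdot e|$ in the term that contains only $v_*$. Exchanging the two grains in the latter term, and writing $\theta_*=1+\alpha-\theta$, we get

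$$\dot W_k\le\iint\Sigma\,\big\{(1+p)[G_k(\theta-1)+\theta_*^k]-1\big\}|v|^{k+1}ff_*+CW_1W_k.\tag{17}$$

The expression in braces never exceeds $2^{k+2}$. If $m_*\ge3m$, then $|\theta-1|\le\max(\alpha,1/4)<1$ and $\theta_*\le1/2$, so it is at most $-1/2$ for large $k$. Its integral against $\Sigma f_*$ is therefore at most $-\frac12+Cnm^\beta$.

As long as $n\le n_1$, this is at most $Lpm^j/3$ for a suitable $L=L(n_1,k)$. Combining (16) and (17) gives

$$\frac d{dt}(W_k+LF)\le CW_1W_k.\tag{18}$$

By (4), $p\int W_1dt\le n_1$. Gronwall's lemma then shows that all moments stay bounded as long as $n$ does.

**Local existence.** Replace $|u\cdot e|$ in (2) by $|\Pi u\cdot e|$, where $\Pi$ is the projection onto a ball of radius $\ell$. The kernel is now bounded. Picard iteration in total variation gives a positive, even solution with finite moments, which continues while $n$ is bounded.

The map $\Pi$ is odd and 1-Lipschitz. The derivation of (18) is therefore unchanged, with $|v|^k|\Pi v|$ in place of $|v|^{k+1}$ and with constants independent of $\ell$. Take $n_1=2n_0$. Since $\dot n\le CnW_1$ and $W_1\le n+W_k$, the quantity $y=n+W_k+LF$ satisfies $\dot y\le Cy^2$ while $n\le n_1$. This bounds $n$ and $W_k$ on a time interval independent of $\ell$, and (18) then bounds all higher moments there.

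By the theorems of Prokhorov and Ascoli, a subsequence converges as $\ell\to\infty$ to a family of measures on $[0,1]\times\mathbb R^D$. For bounded continuous $\phi$ the collision integrand is continuous, because $\Sigma$ vanishes at $m=m_*=0$. The limit thus satisfies (2). This is an identity between measures with all moments finite, so it extends to Borel test functions of polynomial growth.

The limit has no grains of zero mass. Indeed, let $q=\int_{m=0}(1+|v|^k)f$. Grains of positive mass do not feed this quantity. The expansion leading to (17), together with $(1+p)G_k(\alpha)<1$ and the moment bounds, gives $\dot q\le Cq$. Since $q(0)=0$, it follows that $q\equiv0$.

**Continuation.** Zorn's lemma provides a maximal extension. Suppose that $t_*<\infty$ and that $n$ stays bounded. By (18), all moments are bounded, so $f$ converges in total variation as $t\uparrow t_*$. The construction can then be restarted from the limit, which contradicts maximality. Hence $t_*<\infty$ implies $n\to\infty$.

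## References

1. I. Pagonabarraga, E. Trizac, *Kinetics of fragmenting freely evolving granular gases*, arXiv:cond-mat/0303037.
2. Z. Cheng, S. Redner, J. Phys. A **23**, 1233 (1990).
3. P. L. Krapivsky, E. Ben-Naim, Phys. Rev. E **68**, 021102 (2003).
4. M. H. Ernst, I. Pagonabarraga, *The nonlinear fragmentation equation*, arXiv:cond-mat/0703571.
5. A. K. Giri, Ph. Laurençot, *Existence and non-existence for the collision-induced breakage equation*, arXiv:2012.14658.
6. R. Cruz Hidalgo, I. Pagonabarraga, EPL **77**, 64001 (2007); Phys. Rev. E **77**, 061305 (2008).
7. S. Mischler, C. Mouhot, J. Stat. Phys. **124**, 703 (2006).
8. R. J. Alonso, B. Lods, *Free cooling and high-energy tails of granular gases with variable restitution coefficient*, arXiv:0911.1244.
9. T. Rey, T. Tenna, *The Boltzmann equation for a multi-species inelastic mixture*, arXiv:2410.17027.
10. D. Broizat, *A kinetic model for coagulation-fragmentation*, arXiv:0904.1476.
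11. S. Luo, J.-G. Liu, *On the spatially homogeneous Boltzmann equation with mass exchange*, arXiv:2607.20684.
12. L. D'Alessio, P. L. Krapivsky, *A light impurity in an equilibrium gas*, arXiv:1009.3814.
13. D. F. M. Oliveira, J. Vollmer, E. D. Leonel, *Fermi acceleration and suppression of Fermi acceleration in a time-dependent Lorentz gas*, arXiv:1008.1344.
14. A. Ya. Povzner, Mat. Sb. **58**, 65 (1962).
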